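\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\caA}{\mathcal A}
\newcommand{\caC}{\mathcal C}
\newcommand{\caL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Condensate dynamics in the symmetric inclusion process:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the symmetric inclusion process on a finite set, a large number $N$ of particles with small diffusion rate $m_N$ gather in condensates, which move and merge on the time scale $1/m_N$. We give a short proof of the limit theorem of Grosskinsky, Redig and Vafayi for this motion, in a corrected form. The original statement is false in two respects. Convergence in the Skorokhod topology requires sampling the path on a fine time grid, and the generator is different when there are several condensates. These exchange mass by jumps, following a Wright-Fisher diffusion subordinated by an inverse Gaussian process. We assume only $m_N\to0$. The proof works on spaces of polynomials of fixed degree, where the separation of time scales is a statement about two matrices.
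\end{abstract}

\section{Introduction}

Particles of the symmetric inclusion process move on a finite set $S$ in two ways. Each performs a random walk with symmetric rates $m\,p(i,j)/2$, and in addition a particle at $i$ joins any given particle at $j$ at rate $p(i,j)$. The model comes from the duality theory of heat conduction \cite{gkr,gkrv}, and it can also be read as a Moran model with mutation \cite{cggr}.

When the number $N$ of particles is large and $m=m_N$ is small, the mass gathers in piles called condensates. Grosskinsky, Redig and Vafayi \cite{grv} studied their motion on the time scale $1/m_N$, assuming $m_N\to0$ and $Nm_N\to\infty$. Their main theorems state that a single condensate performs a random walk, and that a general initial condition is projected at once onto configurations of mutually non-adjacent condensates, which then follow an explicit Markov process.

In this paper we give a short proof of a corrected form of these theorems. They cannot be proved as printed, because the Skorokhod convergence and the formula for the generator with several condensates are both false (Proposition \ref{false}). We prove all the remaining assertions, together with replacements for these two. The condition $Nm_N\to\infty$ is not needed, and the restriction $p(i,j)\in\{0,1\}$ of \cite{grv} enters only in the closed formula for the generator.

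The motion of one condensate has since been treated in greater generality by metastability techniques \cite{bdg,kimseo}. Kim and Landim \cite{kimlandim} follow several condensates on a large torus, where the time needed for merging is negligible. Closest to our method are the slow-fast analysis of a fixed number of inclusion particles by Kim and Sau \cite{kimsau}, and the use of finite-dimensional homogenization for strong noise limits by Benoist et al.\ \cite{benoist}. The latter paper also points out that such limits cannot hold in the Skorokhod topology. Faure and Rousset \cite{faure} prove a general strong noise theorem in the Meyer-Zheng topology, assuming regularity of the harmonic projection and well-posedness of the limit. They explain that the limit generator is typically non-local, as it is for infinite rate mutually catalytic branching \cite{klenke}. We use none of these results.

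From \cite{grv} we keep the decomposition into a slow drift and a fast Wright-Fisher diffusion, and the idea of projecting the former with the harmonic measure of the latter. The simplification comes from the fact that both operators preserve the degree of a polynomial. The harmonic projection is therefore a matrix, and no regularity, domain or well-posedness question arises. The generator is found on all graphs at once by splitting a harmonic polynomial into homogeneous parts.

Section \ref{sec:res} contains the model, the results and a comparison with \cite{grv}. Two lemmas on polynomials are proved in Section \ref{sec:lemmas}, and convergence is deduced from them in Section \ref{sec:gen}. In Section \ref{sec:comp} we compute the generator and give the counterexamples.

\section{Definitions and main results}\label{sec:res}

\subsection{The model and the slow-fast system}

Let $S$ be finite with at least two points, and let $p(i,j)=p(j,i)$ be irreducible jump rates with $p(i,i)=0$. Write $e_i$ for the unit vectors of $\R^S$ and $|\cdot|$ for the Euclidean norm. The inclusion process $(\eta(t):t\geq0)$ on $\Z_+^S$ has generator
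\begin{equation}\label{sip}
\caL^{SIP}f(\eta)=\sum_{i,j\in S}p(i,j)\,\eta_i\Big(\frac m2+\eta_j\Big)\big(f(\eta-e_i+e_j)-f(\eta)\big).
\end{equation}
We take $N$ particles and $m=m_N>0$, and assume throughout that $m_N\to0$. For a fixed $\alpha>0$ put
\[
\theta_N=\alpha/m_N,\qquad x^N(t)=\eta(\theta_Nt)/N .
\]
This is a Markov chain on $E_N=E\cap N^{-1}\Z^S$, where $E=\{x\in[0,1]^S:\sum_ix_i=1\}$. Its generator is denoted by $\caL_N$.

With $\partial_i=\partial/\partial x_i$ and $\partial_{ij}=\partial_i-\partial_j$, the slow and the fast operator are
\begin{equation}\label{LL}
L=\frac\alpha2\sum_{i,j\in S}p(i,j)\,x_i\,\partial_{ji},\qquad
L'=\frac12\sum_{i,j\in S}p(i,j)\,x_ix_j\,\partial_{ij}^2 .
\end{equation}
Both differentiate only in directions tangent to $E$. We also set
\[
q(x)=\sum_{i,j\in S}p(i,j)x_ix_j,\qquad \caA=\{x\in E:q(x)=0\},\qquad \caC=\{e_i:i\in S\}.
\]
Thus $\caA$ consists of the configurations in which no two occupied sites are neighbours, and $\caC\subset\caA$ of those with a single condensate.

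Let $X'$ be the Wright-Fisher diffusion with generator $L'$, that is, an $E$-valued solution of the martingale problem for $L'$ on polynomials. (It exists by the positive maximum principle \cite[Theorem 4.5.4]{ek}.) Its coordinates are bounded martingales, so $X'(t)$ converges almost surely as $t\to\infty$. The law of the limit when $X'(0)=x$ is the \emph{harmonic measure} $\nu_x$, and we write
\[
Pf(x)=\int f\,d\nu_x .
\]

\subsection{Main results}

\begin{definition}\label{conv}
Let $(x(t):t\geq0)$ be an $E$-valued process with rcll paths (right-continuous with left limits). We say that $x^N$ \emph{converges to $x$ on path space} if the following three statements hold.
\begin{itemize}
\item[(a)] The finite-dimensional distributions at times $t>0$ converge.
\item[(b)] For each $T>0$, $x^N\to x$ in law in $L^2([0,T],\R^S)$.
\item[(c)] For every sequence $\delta_N\to0$ with $\theta_N\delta_N\to\infty$, the sampled process
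\[
\bar x^N(t)=x^N([t]_N),\qquad [t]_N=\delta_N\big(\lfloor t/\delta_N\rfloor+1\big),
\]
converges in law to $x$ in the Skorokhod ($J_1$) topology of $D([0,\infty),E)$.
\end{itemize}
\end{definition}

Since $E$ is bounded, (b) is convergence in the Meyer-Zheng topology \cite{mz}. In (c), the time between two observations of the original process $\eta$ is $\theta_N\delta_N$, and it may diverge arbitrarily slowly.

\begin{theorem}\label{single}
Suppose that $x^N(0)\to x^0$ in distribution.
\begin{enumerate}
\item If $x^0\in\caC$ almost surely, then $x^N$ converges on path space to the random walk on $\caC$ which starts from $x^0$ and has generator
\begin{equation}\label{walk}
Af(e_i)=\frac\alpha2\sum_{j\in S}p(i,j)\big(f(e_j)-f(e_i)\big).
\end{equation}
\item If $p(i,j)>0$ for all $i\neq j$, then for any $x^0\in E$ the limit is this random walk, with initial law $\pee(x(0)=e_i)=\E[x^0_i]$.
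\end{enumerate}
\end{theorem}

To describe several condensates, let $x\in\caA$ and $j\in S$, and let
\[
I=I_j(x)=\{i\in S:p(i,j)x_i>0\}
\]
be the set of occupied neighbours of $j$. If $I\neq\emptyset$ then $x_j=0$, and we define two moves. The first transfers all the mass on $I$ to $j$, and leads to
\[
x^j=x+\sum_{i\in I}x_i(e_j-e_i)\in\caA .
\]
The second redistributes the mass within $I$, by running for a time $s$ the Wright-Fisher diffusion with generator
\[
W_I=\frac12\sum_{i,l\in I}x_ix_l\,\partial_{il}^2 .
\]
Started from $x$, this diffusion changes only the coordinates in $I$, so it stays in $\caA$. We write $Q_s^jf(x)$ for the expectation of $f$ at time $s$. The times $s$ will be selected by the inverse Gaussian L\'evy measure
\[
\mu(ds)=\frac{e^{-s/4}}{2\sqrt\pi\,s^{3/2}}\,ds,\qquad s>0 .
\]

\begin{theorem}\label{general}
Suppose that $x^N(0)\to x^0\in E$ in distribution.
\begin{enumerate}
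\item The process $x^N$ converges on path space to a Feller process $(x(t):t\geq0)$ on $\caA$ with initial law $\E[\nu_{x^0}]$. If $x^0\in\caA$ almost surely, then time $0$ may be included in (a). The operator $P$ maps polynomials to polynomials, the polynomials are a core for the generator $A$ of the limit, and on them
\begin{equation}\label{ALP}
Af=(LPf)|_\caA .
\end{equation}
\item If $p(i,j)\in\{0,1\}$ for all $i,j$, then for every polynomial $f$ and $x\in\caA$,
\begin{equation}\label{formula}
Af(x)=\frac\alpha2\sum_{j:\,I_j(x)\neq\emptyset}\Big[f(x^j)-f(x)+\int_0^\infty\big(Q^j_sf(x)-f(x)\big)\,\mu(ds)\Big].
\end{equation}
\end{enumerate}
\end{theorem}

So every empty site next to a condensate collects all the adjacent mass at rate $\alpha/2$. If it is adjacent to two or more condensates, it also makes them exchange mass, through jumps whose total rate is infinite. Neither move increases the number of condensates.

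\subsection{Discussion}\label{sec:diss}

Theorems \ref{single} and \ref{general} correspond to Theorems 2.1 and 2.2 of \cite{grv}, which we quote from the arXiv version. There the unsampled process is claimed to converge in the Skorokhod topology, and for $p(i,j)\in\{0,1\}$ the generator is given as
\begin{equation}\label{printed}
\tilde Af(x)=\frac\alpha2\sum_{i,j}\hat p(i,j)x_ix_j\partial_{ij}^2f(x)
+\frac\alpha2\sum_{j:\,I_j(x)\neq\emptyset}\Big(\sum_{i\in I_j(x)}x_i\Big)\big(f(x^j)-f(x)\big),
\end{equation}
with $\hat p(i,j)=(1-p(i,j))\sum_kp(i,k)p(k,j)$. The next result shows that both claims have to be changed, and that adjusting constants would not be enough. It applies in particular when $Nm_N\to\infty$.

\begin{proposition}\label{false}
\begin{enumerate}
\item In the setting of Theorem \ref{single}, $x^N$ does not converge in law in the Skorokhod space $D([\epsilon,T],E)$ for any $0\leq\epsilon<T$.
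\item On the path graph with four sites and unit rates, $A$ and $\tilde A$ differ already on linear functions.
\item On the path graph with three sites and unit rates, let $x=(x_1,0,x_3)\in\caA$ with $x_1x_3(x_3-x_1)\neq0$. There are no numbers $r,b,\sigma$ such that, for all polynomials $f$,
\begin{equation}\label{ansatz}
Af(x)=r\big(f(e_2)-f(x)\big)+b\,\partial_{13}f(x)+\sigma\,\partial_{13}^2f(x).
\end{equation}
\end{enumerate}
\end{proposition}

The diffusion term in \eqref{printed} comes from a Taylor expansion in \cite[Section 5.2]{grv}, in which the terms beyond second order are discarded. Those terms are not negligible. The difference cannot be seen from second moments: for $f$ of degree at most two, the proof below shows that the integral in \eqref{formula} equals $\frac12W_If(x)$.

It is known that inverse Gaussian subordination turns the quadratic spectrum of a Wright-Fisher diffusion into a linear one \cite{demni,griffiths}, and this is the identity behind \eqref{formula}. We are not aware of an earlier appearance of \eqref{formula} for the inclusion process.

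\section{Two lemmas on polynomials}\label{sec:lemmas}

Let $V_k$ be the finite-dimensional space of homogeneous polynomials of degree $k$ on $\R^S$, with norm $\|f\|=\sup_E|f|$. Every polynomial agrees on $E$ with an element of some $V_k$, as one sees by multiplying its terms by powers of $\sum_ix_i$. By \eqref{LL}, both $L$ and $L'$ map $V_k$ into itself, and their exponentials below are matrix exponentials. Constants $C$ may depend on $p$, $\alpha$, $\sup_Nm_N$, the degree $k$ and a time horizon $T$, but on nothing else.

\subsection{An exact comparison}

Define a linear map $\Phi$ on polynomials by replacing powers with falling factorials:
\[
\Phi\Big(\prod_ix_i^{n_i}\Big)(\eta)=\prod_i(\eta_i)_{n_i},\qquad (z)_n=z(z-1)\cdots(z-n+1).
\]
For $f\in V_k$ put $\Phi_Nf(x)=N^{-k}\Phi f(Nx)$. This replaces $x_i^n$ by $\prod_{r=0}^{n-1}(x_i-r/N)$, so
\begin{equation}\label{close}
\sup_E|\Phi_Nf-f|\leq C\|f\|/N .
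\end{equation}
The following identity is a form of the duality between the inclusion process and the Brownian energy process \cite{gkrv,cggr}.

\begin{lemma}\label{inter}
For $f\in V_k$ we have $\caL_N\Phi_Nf=\Phi_N(L+\theta_NL')f$ on $E_N$. Consequently
\[
\E_x\big[\Phi_Nf(x^N(t))\big]=\big(\Phi_Ne^{t(L+\theta_NL')}f\big)(x),\qquad x\in E_N,\ t\geq0 .
\]
\end{lemma}

\begin{proof}
The relations $(z+1)_n=(z)_n+n(z)_{n-1}$ and $z\,(z-1)_n=(z)_{n+1}$ say that, for every polynomial $g$,
\[
\Phi g(\eta+e_j)=\Phi\big((1+\partial_j)g\big)(\eta),\qquad \eta_i\,\Phi g(\eta-e_i)=\Phi(x_ig)(\eta).
\]
Together they give $\eta_j\,\Phi g(\eta)=\Phi(x_j(1+\partial_j)g)(\eta)$. Let $i\neq j$. By the first relation,
\[
\Phi f(\eta-e_i+e_j)-\Phi f(\eta)=\Phi(\partial_{ji}f)(\eta-e_i),
\]
and therefore
\begin{align*}
\eta_i\big(\Phi f(\eta-e_i+e_j)-\Phi f(\eta)\big)&=\Phi(x_i\partial_{ji}f)(\eta),\\
\eta_i\eta_j\big(\Phi f(\eta-e_i+e_j)-\Phi f(\eta)\big)&=\Phi\big(x_ix_j(1+\partial_j)\partial_{ji}f\big)(\eta).
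\end{align*}
In the last line, the terms for $(i,j)$ and $(j,i)$ add up to $\Phi(x_ix_j\partial_{ij}^2f)(\eta)$. Inserting this in \eqref{sip} and using $\theta_Nm_N=\alpha$, we get $\theta_N\caL^{SIP}\Phi f=\Phi(L+\theta_NL')f$. Division by $N^k$ gives the first claim, and the second follows by summing the exponential series.
\end{proof}

\subsection{The slow-fast limit in finite dimension}

We first collect the properties of $P$. For $i\neq j$,
\begin{equation}\label{quad}
L'(x_ix_j)=-2p(i,j)x_ix_j,\qquad L'|x|^2=2q(x).
\end{equation}
The first identity gives $\E_x[q(X'(t))]\to0$, so $\nu_x$ is carried by $\caA$. For $x\in\caA$ it gives $\E_x[q(X'(t))]=0$ for all $t$, and then the second gives $\E_x|X'(t)-x|^2=0$. Hence
\begin{equation}\label{Pprop}
Pf\text{ depends only on }f|_\caA,\qquad\text{and}\qquad Pf=f\text{ on }\caA .
\end{equation}

Since $L'$ preserves $V_k$, we have $\E_x[f(X'(t))]=e^{tL'}f(x)$ for $f\in V_k$ and $x\in E$. Thus $e^{tL'}$ is a contraction of $V_k$, and $e^{tL'}f\to Pf$ pointwise on $E$. As $V_k$ is finite-dimensional, $P$ maps $V_k$ into itself and $e^{tL'}\to P$ in norm. In particular
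\[
e^{tL'}P=Pe^{tL'}=P^2=P,\qquad L'P=0 .
\]
The matrices $R(t)=e^{tL'}-P$ satisfy $R(t+s)=R(t)R(s)$ and tend to zero. So there is $\gamma=\gamma(p,k)>0$ with
\begin{equation}\label{gap}
\|R(t)\|\leq Ce^{-\gamma t}.
\end{equation}

The next lemma is a finite-dimensional case of Kurtz's averaging theorem \cite{kurtz}, for which a direct proof is available.

\begin{lemma}\label{slowfast}
On $V_k$ put $U(t)=e^{tPL}P$. Then for all $\theta>0$ and $0\leq t\leq T$,
\[
\big\|e^{t(L+\theta L')}-U(t)\big\|\leq C\big(e^{-\gamma\theta t}+1/\theta\big).
\]
\end{lemma}

\begin{proof}
Write $U_\theta(t)=e^{t(L+\theta L')}$. We have
\[
U_\theta(t)=e^{\theta tL'}+\int_0^te^{\theta(t-s)L'}LU_\theta(s)\,ds,\qquad U(t)=P+\int_0^tPLU(s)\,ds .
\]
So the difference $D=U_\theta-U$ satisfies
\[
D(t)=R(\theta t)+\int_0^tR(\theta(t-s))LU(s)\,ds+\int_0^te^{\theta(t-s)L'}LD(s)\,ds .
\]
By \eqref{gap}, $\|D(t)\|\leq g(t)+\|L\|\int_0^t\|D(s)\|\,ds$ with $g(t)=C(e^{-\gamma\theta t}+1/\theta)$. Gronwall's inequality gives $\|D(t)\|\leq g(t)+C\int_0^tg(s)\,ds$, and the last integral is at most $C/\theta$.
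\end{proof}

Combining the two lemmas with \eqref{close}, we obtain for $f\in V_k$ and $0\leq t\leq T$
\begin{equation}\label{key}
\sup_{x\in E_N}\big|\E_x[f(x^N(t))]-U(t)f(x)\big|\leq C\|f\|\Big(e^{-\gamma\theta_Nt}+\frac1{\theta_N}+\frac1N\Big).
\end{equation}

\section{Convergence in the general case}\label{sec:gen}

This section proves the first item of Theorem \ref{general}.

\subsection{The limit process and its finite-dimensional distributions}

Let $t>0$ and $x\in E$, and choose $x_N\in E_N$ with $x_N\to x$. By \eqref{key},
\[
U(t)f(x)=\lim_{N\to\infty}\E_{x_N}[f(x^N(t))],\qquad f\in V_k .
\]
Hence $U(t)f$, as a function on $E$, depends only on $f|_E$ and not on $k$. Moreover $U(t)$ is positive and $U(t)1=1$. The same is true of $U(0)=P$. By the Weierstrass theorem, each $U(t)$ extends to a positive contraction of $C(E)$. The identities
\[
U(t)U(s)=U(t+s),\qquad U(t)=PU(t)=U(t)P
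\]
and the continuity of $t\mapsto U(t)f$ on $[0,\infty)$ hold on each $V_k$, so they extend to $C(E)$.

Every function in $C(\caA)$ has a continuous extension to $E$, which is non-negative if the function is. By \eqref{Pprop} and $U(t)=U(t)P$, the formula
\[
S(t)(f|_\caA)=(U(t)f)|_\caA
\]
therefore defines a Feller semigroup on $C(\caA)$, with $S(0)$ the identity. Differentiating at $t=0$ shows that its generator on polynomials is $Af=(PLPf)|_\caA=(LPf)|_\caA$, which is \eqref{ALP}. The polynomials are dense and invariant under $S(t)$, so they form a core \cite[Proposition 1.3.3]{ek}. Let $(x(t):t\geq0)$ be the rcll Markov process with this semigroup and initial law $\E[\nu_{x^0}]$, as provided by \cite[Theorem 4.2.7]{ek}.

\begin{lemma}\label{fdd}
Let $0\leq t_1<\dots<t_n$, and let $t^N_r\to t_r$ for each $r$, with $\theta_Nt^N_1\to\infty$. Then $(x^N(t^N_r))_{r\leq n}\to(x(t_r))_{r\leq n}$ in distribution.
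\end{lemma}

\begin{proof}
By \eqref{key} and polynomial approximation, for all $f\in C(E)$,
\[
\sup_{x\in E_N}\big|\E_x[f(x^N(s_N))]-U(s)f(x)\big|\to0\quad\text{if }s_N\to s\text{ and }\theta_Ns_N\to\infty .
\]
Let $f_1,\dots,f_n\in C(E)$. Applying this $n$ times, together with the Markov property, gives
\[
\E\Big[\prod_{r=1}^nf_r(x^N(t^N_r))\Big]=\E[g(x^N(0))]+o(1)\to\E[g(x^0)],
\]
where $g\in C(E)$ is given by
\[
g=U(t_1)\Big(f_1\,U(t_2-t_1)\big(f_2\cdots U(t_n-t_{n-1})f_n\big)\Big).
\]
Since $g=Pg$, the limit equals $\E[g(x(0))]$. On $\caA$ each $U$ can be replaced by $S$, so this is $\E[\prod_rf_r(x(t_r))]$.
\end{proof}

Taking $t^N_r=t_r>0$ proves (a). If $x^0\in\caA$ almost surely, then $x(0)$ has the law of $x^0$, and the same proof works with an extra factor $f_0(x^N(0))$. Taking $t^N_r=[t_r]_N$ shows that all finite-dimensional distributions of $\bar x^N$ converge to those of $x$.

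\subsection{Concentration and tightness}

The first bound below is essentially the concentration estimate of \cite{grv}. Let $c=2\min\{p(i,j):p(i,j)>0\}$.

\begin{lemma}\label{conc}
For all $x\in E_N$ and $t\geq0$,
\[
\E_x[q(x^N(t))]\leq C\big(e^{-c\theta_Nt}+1/\theta_N\big),\qquad
\E_x|x^N(t)-x|^2\leq C\big(q(x)+t\big).
\]
\end{lemma}

\begin{proof}
We have $\Phi_Nq=q$, so Lemma \ref{inter} and \eqref{quad} give $\caL_Nq\leq C-c\theta_Nq$. This implies the first bound.

Let $g(y)=|y-x|^2$. A jump from $i$ to $j$ changes $g(y)$ by $\frac2N(y-x)\cdot(e_j-e_i)+\frac2{N^2}$, and it has rate $p(i,j)(\frac\alpha2Ny_i+\theta_NN^2y_iy_j)$. The second part of the rate is symmetric in $i,j$, so its first order contributions cancel, and $\caL_Ng\leq C+2\theta_Nq$. Thus $\caL_N(g+2q/c)\leq C$, which implies the second bound.
\end{proof}

We use Aldous's criterion in the following form \cite[Theorems 16.10 and 16.11]{kallenberg}. Let $Y^N$ and $Y$ be rcll processes in $E$ such that the finite-dimensional distributions of $Y^N$ converge to those of $Y$. Suppose that $|Y^N(\tau_N+h_N)-Y^N(\tau_N)|\to0$ in probability, for every uniformly bounded sequence of stopping times $\tau_N$ of $Y^N$ and all positive constants $h_N\to0$. Then $Y^N\to Y$ in law in $D([0,\infty),E)$.

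\begin{proof}[Proof of (c)]
Let $\tau_N\leq T$ be stopping times of $\bar x^N$. Then $\sigma_N=[\tau_N]_N$ is a stopping time of $x^N$ with values $n\delta_N$, $1\leq n\leq T/\delta_N+1$. The increment $[\tau_N+h_N]_N-\sigma_N$ lies in $[0,h_N+\delta_N]$ and is known at time $\sigma_N$. By the strong Markov property and Lemma \ref{conc},
\[
\E|\bar x^N(\tau_N+h_N)-\bar x^N(\tau_N)|^2\leq C\big(\E[q(x^N(\sigma_N))]+h_N+\delta_N\big).
\]
Summing over the possible values of $\sigma_N$ and using Lemma \ref{conc} again, we find for $\delta_N\leq1$
\[
\E[q(x^N(\sigma_N))]\leq C\sum_{1\leq n\leq T/\delta_N+1}\Big(e^{-c\theta_N\delta_Nn}+\frac1{\theta_N}\Big)\leq\frac C{\theta_N\delta_N}\to0 .
\]
So Aldous's criterion applies to $\bar x^N$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\delta_N=\theta_N^{-1/2}$. Skorokhod convergence of $E$-valued paths implies convergence at almost every time, and hence in $L^2([0,T],\R^S)$. So by (c), $\bar x^N\to x$ in law in that space. It remains to note that, by the Markov property and Lemma \ref{conc},
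\[
\E\int_0^T|\bar x^N(t)-x^N(t)|^2dt\leq C\int_0^T\big(\E[q(x^N(t))]+\delta_N\big)dt\leq C\Big(\frac1{\theta_N}+\delta_N\Big)\to0 .\qedhere
\]
\end{proof}

\section{Computation of the generator $A$}\label{sec:comp}

Fix a polynomial $f$ and put $h=Pf$. Then $h$ is a polynomial with $L'h=0$ and $h=f$ on $\caA$, and \eqref{ALP} reads
\begin{equation}\label{Ah}
Af(x)=\frac\alpha2\sum_{j\in S}\ \sum_{i\in S}p(i,j)\,x_i\,\partial_{ji}h(x),\qquad x\in\caA .
\end{equation}

\subsection{A single condensate and the fully connected case}

\begin{proof}[Proof of Theorem \ref{single}]
Let $p(i,j)>0$. On the segment $(1-s)e_i+se_j$, $0\leq s\leq1$, the equation $L'h=0$ becomes $s(1-s)\,d^2h/ds^2=0$. So $h$ is affine there, and $\partial_{ji}h(e_i)=f(e_j)-f(e_i)$. Thus \eqref{Ah} reduces to \eqref{walk} at the points of $\caC$.

Applying this to the polynomials $S(t)f$ shows that the vector $(S(t)f(e_i))_{i\in S}$ solves the backward equation of the random walk \eqref{walk}. Hence the limit process started in $\caC$ is that random walk, and the first item follows from Theorem \ref{general}(1).

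In the fully connected case $\caA=\caC$. The coordinates of $X'$ are bounded martingales, so $\nu_x(\{e_i\})=x_i$. This gives the second item.
\end{proof}

\subsection{Several condensates}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Fix $x\in\caA$ and $j$ with $I=I_j(x)\neq\emptyset$; the other sites $j$ contribute nothing to \eqref{Ah}. Put $x_I=(x_i)_{i\in I}$ and $z=\sum_{i\in I}x_i$. For $y\in\R^I$ define
\[
\pi(y)=x^j+\sum_{i\in I}y_i(e_i-e_j),\qquad u(y)=h(\pi(y))=\sum_{n\geq0}u_n(y),
\]
where $u_n$ is the homogeneous part of degree $n$ of the polynomial $u$. Since $\pi(x_I)=x$ and $\pi(0)=x^j$ belong to $\caA$, we have $u(x_I)=f(x)$ and $u_0=f(x^j)$. By Euler's identity, the inner sum in \eqref{Ah} is
\begin{equation}\label{euler}
-\sum_{i\in I}x_i\,\partial_iu(x_I)=-\sum_{n\geq1}n\,u_n(x_I)=f(x^j)-f(x)-\sum_{n\geq1}(n-1)\,u_n(x_I).
\end{equation}
It remains to identify the last term.

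The point $\pi(y)$ is supported on $j$ and the sites occupied in $x$. The only edges among these sites join $j$ to $I$. So the equation $L'h=0$ at $\pi(y)$ reads
\[
\Big(z-\sum_{i\in I}y_i\Big)\Delta u(y)=0,\qquad\text{where }\Delta=\sum_{i\in I}y_i\partial_i^2 .
\]
Hence the polynomial $\Delta u$ vanishes. As $\Delta$ lowers the degree by exactly one, $\Delta u_n=0$ for each $n$. Writing $W_I$ in the variables $y$ and expanding the squares, we get
\[
W_Iu_n=\Big(\sum_{i\in I}y_i\Big)\Delta u_n-\sum_{i,l\in I}y_iy_l\,\partial_i\partial_lu_n=-n(n-1)\,u_n .
\]
The diffusion with generator $W_I$ started from $x$ stays in the set $\{\pi(y):y\geq0,\ \sum_iy_i=z\}\subset\caA$, on which $f(\pi(y))=u(y)$. Therefore
\[
Q^j_sf(x)=\sum_{n\geq0}e^{-n(n-1)s}\,u_n(x_I).
\]
Finally, $\int_0^\infty(1-e^{-\lambda s})s^{-3/2}ds=2\sqrt{\pi\lambda}$ for $\lambda\geq0$, so that
\[
\int_0^\infty(1-e^{-\lambda s})\,\mu(ds)=\sqrt{\lambda+\tfrac14}-\tfrac12 .
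\]
For $\lambda=n(n-1)$ with $n\geq1$ this equals $n-1$. Thus
\[
\int_0^\infty\big(Q^j_sf(x)-f(x)\big)\,\mu(ds)=-\sum_{n\geq1}(n-1)\,u_n(x_I),
\]
and the integral converges absolutely. Substituting in \eqref{euler} and summing over $j$ proves \eqref{formula}.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Proposition \ref{false}]
1. The size of the largest jump is a continuous function on $D([\epsilon,T],E)$, and for $x^N$ it is at most $\sqrt2/N$. So any limit in law has continuous paths. By (a), the limit would have to be the random walk \eqref{walk}, which jumps in $(\epsilon,T)$ with positive probability.

2. Take $f(x)=x_2$ and $x=(v,0,0,1-v)$ with $0<v<1$. Since $Pf=f$, we have $Af(x)=Lf(x)=\alpha v/2$. On the other hand, \eqref{printed} gives $\tilde Af(x)=\alpha v^2/2$.

3. Write $a=\alpha/2$. Here $L'=x_1x_2\partial_{12}^2+x_2x_3\partial_{23}^2$, and this operator annihilates
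\[
x_2,\qquad x_1,\qquad f_2=x_1x_3,\qquad f_3=x_1x_3(x_3-x_1).
\]
These functions are therefore fixed by $P$. At $x=(x_1,0,x_3)$ we have $L=a(x_1\partial_{21}+x_3\partial_{23})$, so at this point
\[
Ax_2=a,\qquad Ax_1=-ax_1,\qquad Af_2=-2af_2,\qquad Af_3=-3af_3 .
\]
If \eqref{ansatz} held, the first three identities would force in turn $r=a$, $b=0$ and $\sigma=ax_1x_3/2$. Since $\partial_{13}^2f_3=-6(x_3-x_1)$, it would follow that $Af_3=-4af_3$ at $x$. This contradicts the fourth identity, because $f_3(x)\neq0$.
\end{proof}

\begin{remark}
The decisive identity $Af_3=-3af_3$ can be checked directly on the particle system. On three sites, \eqref{sip} gives exactly
\[
\caL_Nf_3=-3af_3+a\,x_2(x_3-x_1)\big(x_1+x_3-\tfrac1N\big).
\]
The last term is at most $Cq(x)$ in absolute value, so by Lemma \ref{conc} its expectation tends to zero at positive times.
\end{remark}

\end{document}
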